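# Causal Graph Selection Consistency of Independent Gaussian Process Mechanisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conditional independences identify a causal graph only up to Markov equivalence. The principle of independent mechanisms has long been proposed for breaking the remaining ties, but it has been unclear whether it can do so from one observational sample when the form of the mechanisms is unrestricted. We show that it can when the mechanisms have limited smoothness. Let the conditional density of each variable given its parents be drawn independently from a logistic Gaussian process with full support, such as a separable Matérn process. Then a single rule, which does not use the priors, recovers every edge and its direction. The Bayes factor also rejects any graph that reverses or omits an edge, whatever prior with independent mechanisms is placed on that graph. Under a mild tail condition it does so at rate $\exp(-n^c)$. The constant in our smoothness condition cannot be improved. The Bayes factor bound adapts the idea of Jiang and Tokdar that limited smoothness imposes a polynomial penalty on the log prior mass of a wrong structure.

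## 1. Introduction

Learning a directed acyclic graph (DAG) $G$ from observational data is well understood up to Markov equivalence [22]. The observations are independent draws from a density

$$
p(x)=\prod_{j=1}^d k_j(x_j\mid x_{\mathrm{pa}(j)}), \tag{1}
$$

where $\mathrm{pa}(j)$ is the parent set of node $j$. The conditional densities $k_j$ are called mechanisms. Equivalent graphs describe the same densities, so even for $d=2$ the model does not distinguish cause from effect. The established remedies restrict the mechanisms to linear non-Gaussian, additive noise, post-nonlinear or location-scale form [19, 18, 23, 7].

A long-standing alternative is to assume only that the mechanisms were chosen independently of one another [10, 17]. Guarantees based on this principle cover deterministic relations [9], high dimensional linear maps [8], and data from many environments in which the mechanisms are drawn afresh [6].

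For a single sample it is natural to give the mechanisms independent priors and compare marginal likelihoods [16]. Dhir and coauthors [3, 4] showed that flexible priors of this kind can score equivalent graphs differently. They expressed the probability of a wrong choice through the overlap of the marginal likelihoods, and assessed it numerically. In parametric models this probability need not vanish: equivalent graphs may receive identical scores [5], and in linear Gaussian models the posterior odds converge to a constant that depends on the priors [15].

Can independence of mechanisms identify the whole graph from one sample, with priors that support all positive continuous mechanisms? We prove that it can. For a class of Gaussian process (GP) priors with limited smoothness, one estimator recovers $G$ with probability tending to one, without knowledge of the covariances or smoothness levels. The posterior distribution on graphs is consistent as well. To our knowledge, these are the first guarantees of this kind.

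Two particular infinite dimensional priors can be distinguishable for incidental reasons, for instance because one makes the cause smoother than the effect. Our result does not rest on such a mismatch. The prior on a reversed graph may be any prior with independent mechanisms. It may even give each reversed mechanism exactly the law that it has under the true prior.

Our Bayes factor bound adapts an idea of Jiang and Tokdar [12]. They proved variable selection consistency of GP regression by assuming that the truth is not too smooth and bounding Gaussian prior mass from above at every scale. A superfluous predictor then costs a polynomial amount of log prior mass, and an argument of Castillo [2] passes this cost to the posterior. Reversing an edge need not add a dimension, so here the cost must have another origin. We show that the rough part of a mechanism appears both in the marginal density of the effect and in the backward conditional density. A prior that treats these two as independent pays for the shared detail twice.

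Information shared by the backward factors was studied in [10, 11], and dependence between factors was used as an orientation criterion in [9, 14]. Our contribution is to prove that this dependence arises for stochastic mechanisms of unrestricted form, on any DAG, and that one draw of the mechanisms reveals it.

## 2. Bayesian Networks with Independent GP Mechanisms

### 2.1. Prior specification

Fix $d$. Let $\mathcal P$ be the set of positive continuous densities on $[0,1]^d$, with metric

$$
\mathrm{dist}(p,p')=\|\log p-\log p'\|_\infty .
$$

Write $p_A$ for the marginal density of the coordinates in $A$. A set $A$ is *ancestral* if it contains the parents of all its members. In that case (1) gives $p_A=\prod_{j\in A}k_j$.

Call a prior on $\mathcal P$ *modular on $G$* if it is the law of (1) for independent, random, positive continuous mechanisms $k_1,\dots,k_d$. The true prior $\Pi$ will be modular on $G$, with logistic GP mechanisms [20]:

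$$
k_j(y\mid z)=\frac{e^{W_j(y,z)}}{Z_j(z)},\qquad Z_j(z)=\int_0^1e^{W_j(y,z)}\,dy. \tag{2}
$$

A density $p\sim\Pi$ is drawn once, and the data $D_n=(X^{(1)},\dots,X^{(n)})$ are sampled independently from it. Let $\mathbb P$ be the joint law of $p$ and the observations, and let

$$
m_n=\int\prod_{i=1}^n p(X^{(i)})\,d\Pi(p)
$$

be the marginal likelihood. For a competing prior $\Pi'$, modular on a graph $G'$, define $\mathbb P'$ and $m_n'$ in the same way.

Below, $|\cdot|$ is the Euclidean norm, $\langle\cdot,\cdot\rangle$ is the $L_2$ inner product, and $[\cdot]_\gamma$ is the Hölder seminorm of order $\gamma\in(0,1]$. Positive constants $c,C$ may depend on the priors and may change between lines.

### 2.2. Connecting graph selection with prior mass

Fix a topological order of $G'\ne G$. One of three cases occurs.

- **Reversal.** Some initial segment $S$ of the order is not ancestral in $G$.
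- **Omission.** The order is topological for $G$, and $G'$ lacks an edge of $G$.
- **Addition.** $G'$ strictly contains $G$.

In each case we seek sets $E_\varepsilon\subset\mathcal P$ such that, as $\varepsilon\to0$,

$$
\Pi(E_\varepsilon)\to1,\qquad \Pi'\{p':\mathrm{dist}(p',E_\varepsilon)<\varepsilon\}\le\exp(-\varepsilon^{-c}). \tag{3}
$$

The data locate $p$ to within a negative power of $n$, so (3) leads to a small Bayes factor $m_n'/m_n$.

Omissions and additions correspond to the false negatives and false positives of [12]. Reversals are the main difficulty, because $\Pi$ and $\Pi'$ may have the same support. The only property of $\Pi'$ at our disposal is that $p_S$ and $p/p_S$ are independent.

We will extract a vector of $K$ high frequency coefficients from each of these two factors. Independent vectors of this kind typically have a cosine of order $K^{-1/2}$. Under $\Pi$ the cosine turns out to be polynomially larger.

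## 3. Main Result

We first define the coefficients. Fix a $C^\infty$ probability density $\omega$ that is compactly supported in $(0,1)$ and symmetric about $1/2$. Put $\psi_l(y)=\omega(y)\sin(2\pi ly)$. Then $\int\psi_l=0$, and orthogonality of the sines gives

$$
\Big\|\sum_l\theta_l\psi_l\Big\|_2\le C|\theta|,\qquad \sum_l\langle g,\psi_l\rangle^2\le C\|g\|_2^2. \tag{4}
$$

For distinct $i,t\in A$, let

$$
\phi_l^{it}(x)=\psi_l(x_i)\,\psi_1(x_t)\prod_{s\in A\setminus\{i,t\}}\omega(x_s).
$$

For a density $p$ and a bounded function $F$ on $[0,1]^A$, define the vectors

$$
a^i(p)=\big(\langle p_{\{i\}},\psi_l\rangle\big)_{K\le l<2K},\qquad b^{it}(F)=\big(\langle F,\phi_l^{it}\rangle\big)_{K\le l<2K}.
$$

Their dependence on the integer $K$ is suppressed, and sums over $l$ will run over this range. Adding dummy arguments to $F$ does not change $b^{it}(F)$. Also, $b^{it}(F)=0$ whenever $F$ is free of $x_i$ or free of $x_t$.

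The first assumption says that the mechanisms are independent and that their form is unrestricted.

**Assumption 1** (Independent mechanisms with full support). The fields $W_1,\dots,W_d$ in (2) are independent, centered and Gaussian. Each has Hölder continuous paths of some positive order, and full support in the space of continuous functions on its cube.

The second says that the interaction along an edge has finite smoothness $\alpha$, neither more nor less. Stationarity is not required.

**Assumption 2** (Limited smoothness). Take any edge, and let $\mathcal C$ be the covariance operator of the field of its child. For each of the two orderings $(i,t)$ of its endpoints, there is $\alpha=\alpha_{it}>0$ such that for all large $K$, all $K\le l<2K$ and all $\theta\in\mathbb R^K$,

$$
\langle\mathcal C\phi_l^{it},\phi_l^{it}\rangle\ge cK^{-2\alpha-1},\qquad \Big\|\mathcal C\sum_l\theta_l\phi_l^{it}\Big\|_2\le CK^{-2\alpha-1}|\theta|.
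$$

The third says that the density of an effect is less than half a derivative rougher than the interaction.

**Assumption 3** (Smoothness of effects). For each edge $t\to j$ there is $\beta>\alpha_{jt}-1/2$ with the following property. For every fixed positive continuous density $f$ of the parents of $j$, the density $g(y)=\int k_j(y\mid z)f(z)\,dz$ satisfies

$$
\mathbb E\sum_l\langle g,\psi_l\rangle^2=O(K^{-2\beta}).
$$

Standard priors meet these assumptions, with parameters that may differ from node to node.

**Proposition 1.** *Let $d_j=|\mathrm{pa}(j)|$. Assumptions 1–3 hold if the $W_j$ are independent, centered, stationary Gaussian fields, each with a spectral density $\sigma$ of one of the following types.*

1. *Separable Matérn type: $\sigma(\xi)\asymp\prod_i(1+|\xi_i|)^{-2\nu_i-1}$, with any orders $\nu_i>0$.*
2. *Isotropic Matérn type: $\sigma(\xi)\asymp(1+|\xi|)^{-2\nu-d_j-1}$, with order $\nu>d_j/2$.*

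We next define the identification rule. Like the additive noise procedure of [18], it removes childless nodes one at a time. Put

$$
\Delta(a,b)=|a\cdot b|-K^{-1/2}(\log K)\,|a|\,|b|.
$$

Start with $A=\{1,\dots,d\}$ and repeat the following steps until $A$ is empty.

1. Call $t\in A$ *blocked* if, for some $i\in A\setminus\{t\}$, the number $\Delta(a^i(p),b^{it}(\log p_A))$ is positive for infinitely many $K$.
2. Take the smallest unblocked $t$. Its parents are those $i\in A\setminus\{t\}$ for which $|b^{it}(\log p_A)|$ is positive for infinitely many $K$.
3. Remove $t$ from $A$.

Call the output $\Gamma(p)$. For the sample version $\hat\Gamma_n$, replace $p$ by the histogram $\hat p_n$ with $N=\lfloor n^{1/(8d)}\rfloor$ equal bins per axis. Also replace "positive for infinitely many $K$" by "larger than $e^{-\sqrt K}$ at $K=\lceil\log n\rceil$". Either rule returns the empty graph if a step is undefined. Neither rule depends on $\Pi$.

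**Theorem 3.1.** *For every DAG $G$ and every $\Pi$ satisfying Assumptions 1–3,*

$$
\Gamma(p)=G\ \text{ for }\Pi\text{-almost every }p,\qquad \mathbb P(\hat\Gamma_n=G)\to1.
$$

*Proof.* Let $A$ be ancestral and let $t\in A$.

Suppose first that $t$ has no child in $A$. Then $W_t$ is the only term of $\log p_A$ that involves $x_t$. Hence $b^{it}(\log p_A)$ equals $b^{it}(W_t)$ for $i\in\mathrm{pa}(t)$, and is zero otherwise. Each $a^i(p)$ with $i\in A\setminus\{t\}$ is a function of $p_{A\setminus\{t\}}$, which is independent of $W_t$.

By Lemma 5.2, outside an event of probability at most $Ce^{-c\log^2K}$, all the values of $\Delta$ are nonpositive and $|b^{it}(W_t)|\ge cK^{-\alpha_{it}}$ for every parent $i$. By the Borel–Cantelli lemma, $t$ is almost surely unblocked, and step 2 would assign it the correct parents.

Suppose next that $t$ has a child in $A$. Apply Lemma 5.1 to the graph induced on $A$, with $S=A\setminus\{t\}$. It gives a child $j$ with $b^{jt}(\log p_A)=b^{jt}(W_j)$. By Lemma 5.3, the corresponding $\Delta$ is at least $K^{-2\alpha_{jt}}/(2\log K)$ with probability tending to one. It is therefore almost surely positive infinitely often, and $t$ is blocked.

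Removing a childless node keeps $A$ ancestral, so the first claim follows by induction.

For the second claim, Lemma 4.1 and (5) below show that replacing $p$ by $\hat p_n$ changes each statistic by $O_{\mathbb P}(Kn^{-c})$. This is $o_{\mathbb P}(e^{-\sqrt K})$ at $K=\lceil\log n\rceil$. With probability tending to one, each statistic used above is either nonpositive or at least a fixed negative power of $K$. Hence all the finitely many decisions are correct with probability tending to one. ∎

**Theorem 3.2.** *Let $\Pi$ satisfy Assumptions 1–3 on $G$, and let $\Pi'$ be any modular prior on $G'\ne G$. If $G'$ contains $G$, suppose also that $\Pi'$ satisfies Assumptions 1 and 2 on $G'$.*

1. *$m_n'/m_n\to0$ almost surely under $\mathbb P$.*
2. *Suppose that $\Pi'([\log p]_\gamma>L)\le\exp(-L^\kappa)$ for some $\gamma,\kappa>0$ and all large $L$. Then $\mathbb P(m_n'/m_n\le e^{-n^c})\to1$ for some $c>0$.*

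*In particular, give every DAG positive prior probability and a prior satisfying Assumptions 1–3. Then the posterior probability of the data generating graph is at least $1-e^{-n^c}$, with probability tending to one.*

The extra condition on supergraphs is needed because $\Pi$ is itself modular on each of them.

*Proof.* Proposition 2 establishes (3), and Proposition 3 deduces both claims from it. Priors of the form (2) satisfy $[\log p]_\gamma\le2\sum_j[W_j]_\gamma$. By Fernique's theorem, an almost surely finite measurable seminorm of a Gaussian field has Gaussian tails. Thus claim 2 applies to each of the finitely many wrong graphs. ∎

The constant $1/2$ in Assumption 3 cannot be increased. To see this, let $U_1(x_1)$ and $U_2(x_2)$ be Matérn processes of order $\nu_0$. Let $V(x_1,x_2)$ be separable Matérn of order $\nu$ in both coordinates, with all three processes independent. Define

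$$
\Pi\text{ on }1\to2:\ (W_1,W_2)=(U_1,\,U_2+V),\qquad \Pi'\text{ on }2\to1:\ (W_1,W_2)=(U_1+V,\,U_2).
$$

**Theorem 3.3.** *If $\nu<\nu_0+1/2$, both priors satisfy Assumptions 1–3. If $\nu>\nu_0+1/2$, they satisfy Assumptions 1 and 2 but are mutually absolutely continuous. In the latter case $m_n'/m_n$ has a finite positive limit almost surely, and no estimator of the direction is consistent under both priors.*

Proposition 1 and Theorem 3.3 are proved in the Supplement.

## 4. Posterior Concentration via Prior Mass Bounds

This section states the results behind Theorem 3.2. Their proofs are in the Supplement.

**Proposition 2.** *Let $\Pi$ and $\Pi'$ be as in Theorem 3.2, without the tail condition. Then there are Borel sets $E_\varepsilon$ and a constant $c>0$ for which (3) holds as $\varepsilon\to0$.*

This is the polynomial penalty on a wrong graph. To express it as a ratio, partition $\mathcal P$ into countably many Borel cells of diameter less than $\varepsilon$, and let $B(p)$ be the cell containing $p$. The $\Pi$-integral of $\Pi'(B(p))/\Pi(B(p))$ over $E_\varepsilon$ is at most $\exp(-\varepsilon^{-c})$. Hence, with $\Pi$-probability tending to one,

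$$
\frac{\Pi'(B(p))}{\Pi(B(p))}\le\exp(-\varepsilon^{-c}/2).
$$

This is the counterpart of the prior mass ratio that excludes false positives in [12].

Two elementary facts connect such bounds with the data. First, let $p,p'$ be positive densities, not necessarily continuous, with $\mathrm{dist}(p,p')\le\varepsilon\le1$. The same bound then holds for their marginals, and therefore

$$
|a^i(p)-a^i(p')|+|b^{it}(\log p_A)-b^{it}(\log p_A')|\le C\sqrt K\,\varepsilon. \tag{5}
$$

Second, the histogram is accurate in this metric.

**Lemma 4.1.** *Let $\varepsilon_n=n^{-\gamma/(20d)}$. For all large $n$ and every $p\in\mathcal P$ with $[\log p]_\gamma\le N^{\gamma/2}$,*

$$
P_p\big(\min\hat p_n\ge n^{-1/16},\ \mathrm{dist}(\hat p_n,p)>\varepsilon_n\big)\le e^{-\sqrt n}.
$$

*Moreover, $P_p(\min\hat p_n\ge n^{-1/16})\to1$ for each fixed $p\in\mathcal P$.*

**Proposition 3.** *If $\Pi$ satisfies Assumption 1 and (3) holds, then claims 1 and 2 of Theorem 3.2 hold.*

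## 5. Small Ball and Alignment Probabilities

Write $\cos(a,b)=|a\cdot b|/(|a|\,|b|)$, with value zero if either vector vanishes.

### 5.1. Isolating one mechanism

Different mechanisms may have very different smoothness, so one could mask another. A suitable choice of edge avoids this.

**Lemma 5.1.** *If $S$ is not ancestral in $G$, there are an edge $t\to j$ with $t\notin S$ and $j\in S$, and an ancestral set $A\supseteq S\cup\{t\}$, such that every density given by (1) and (2) satisfies*

$$
b^{jt}(\log p_A)=b^{jt}(W_j).
$$

*Proof.* Number the nodes in a topological order of $G$. Let $j$ be the largest node of $S$ that has a parent $t\notin S$, and put $A=S\cup\{1,\dots,j\}$. The nodes of $S$ above $j$ have all their parents in $S$, so $A$ is ancestral.

In $\log p_A=\sum_{i\in A}\log k_i$, the terms with $i<j$ are free of $x_j$, and those with $i>j$ are free of $x_t$. Finally, $\log Z_j$ is free of $x_j$. ∎

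### 5.2. Small ball and cap probabilities

Let $b$ be the vector $b^{it}$ of a field as in Assumption 2, and let $\Sigma$ be its covariance matrix. That assumption and (4) give

$$
\operatorname{tr}\Sigma\asymp K^{-2\alpha},\qquad \|\Sigma\|_{\mathrm{op}}\le CK^{-2\alpha-1}. \tag{6}
$$

So at every resolution, $b$ is spread over a number of directions of order $K$.

**Lemma 5.2.** *For all large $K$, every fixed $v\in\mathbb R^K$ and every $s\in(0,1]$,*

$$
\Pr(|b|\le cK^{-\alpha})\le e^{-cK},\qquad \Pr(\cos(v,b)\ge s)\le3e^{-cKs^2}.
$$

*Proof.* For independent standard normal $\zeta_i$ and $\lambda_i\ge0$, Lemma 1 of [13] states that

$$
\Pr\Big(\sum_i\lambda_i(\zeta_i^2-1)\le-2|\lambda|\sqrt x\Big)\le e^{-x}.
$$

Apply it to the eigenvalues of $\Sigma$, for which $|\lambda|^2\le\|\Sigma\|_{\mathrm{op}}\operatorname{tr}\Sigma$. This gives

$$
\Pr\big(|b|^2\le\tfrac12\operatorname{tr}\Sigma\big)\le\exp\Big(-\frac{\operatorname{tr}\Sigma}{16\|\Sigma\|_{\mathrm{op}}}\Big).
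$$

For a unit vector $v$, the Gaussian tail bound gives

$$
\Pr\big(|v\cdot b|^2\ge\tfrac12s^2\operatorname{tr}\Sigma\big)\le2\exp\Big(-\frac{s^2\operatorname{tr}\Sigma}{4\|\Sigma\|_{\mathrm{op}}}\Big).
$$

Both claims now follow from (6). ∎

### 5.3. Alignment of an effect with its mechanism

The next lemma is the main technical step.

**Lemma 5.3.** *Suppose Assumptions 1–3 hold. For an edge $t\to j$, put $a=a^j(p)$, $b=b^{jt}(W_j)$ and $\alpha=\alpha_{jt}$. With probability tending to one as $K\to\infty$,*

$$
|a\cdot b|\ge\frac{K^{-2\alpha}}{\log K},\qquad |a|\le K^{-\beta}\log K,\qquad |b|\le K^{-\alpha}\log K. \tag{7}
$$

*For large $K$, these inequalities imply*

$$
\cos(a,b)\ge\frac{K^{\beta-\alpha}}{\log^3K},\qquad |a|\ge K^{-\alpha-1},\qquad \Delta(a,b)\ge\frac{K^{-2\alpha}}{2\log K}.
$$

The proof, given in the Supplement, uses Gaussian integration by parts to approximate $K^{2\alpha}a\cdot b$ by a linear functional of $p$. The following lemma keeps that functional away from zero.

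**Lemma 5.4.** *Under Assumption 1, $\langle p_A,H\rangle\ne0$ almost surely, for every nonempty $A$ and every nonzero $H\in L_2([0,1]^A)$.*

*Proof.* Regard $\Phi=\langle p_A,H\rangle$ as a function of $\mathbf W=(W_1,\dots,W_d)$. It is continuous in the supremum norm, and real analytic on every finite dimensional affine subspace. It is not identically zero. Indeed, taking each $W_i$ to depend only on $x_i$ produces every positive continuous product density, and these span a dense subspace of $L_2$.

Expand $\mathbf W=\sum_i\zeta_ie_i$ in an orthonormal basis of its reproducing kernel Hilbert space, with independent standard normal $\zeta_i$. The series converges uniformly almost surely. By full support, the $e_i$ span a dense subspace.

Let $N_r$ be the event that $\Phi$ vanishes on all of $\mathbf W+\operatorname{span}(e_1,\dots,e_r)$. It depends only on $(\zeta_i)_{i>r}$. A nonzero analytic function on $\mathbb R^r$ vanishes only on a Lebesgue null set, so Fubini's theorem gives $\Pr(\Phi=0,\,N_r^c)=0$.

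On $\bigcap_rN_r$, the function $\Phi$ would vanish on a dense set, and hence everywhere. That intersection is therefore empty, and $\Pr(\Phi=0)=0$. ∎

## 6. Discussion

We have shown that independent mechanisms of limited smoothness determine the causal graph from one observational distribution. We close with the roles and limits of the assumptions.

### 6.1. Limited smoothness assumption

Theorem 3.3 shows that independence and full support alone do not suffice. If the interaction is smooth enough, the normalizing function $Z_j$ can be absorbed into the prior of the cause. We have not treated the boundary case $\nu=\nu_0+1/2$. Our proof also does not cover squared exponential covariances, or the latent variable priors used in [3, 4].

### 6.2. Gaussian assumption

Since the rules in Theorem 3.1 do not use the prior, that theorem extends to any mixture of admissible priors on $G$. Smoothness levels, length scales and amplitudes may thus be random, and even shared between nodes. It extends further to any law that is absolutely continuous with respect to such a mixture.

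For example, take an arbitrary network with positive $C^\infty$ mechanisms $k_j^0$. Multiply each by $e^{\tau W_j}$, with $W_j$ as in Proposition 1, and renormalize. The functions $\log k_j^0$ lie in the Cameron–Martin spaces of these fields. Hence the graph is almost surely identified for every $\tau>0$, however small.

### 6.3. Almost sure identification

Every $p\in\mathcal P$ factorizes along every complete DAG, so no rule can be correct for all mechanisms. Theorem 3.1 instead gives disjoint sets $\Gamma^{-1}(G)$, each of which has probability one under every admissible prior on $G$. For complete graphs these sets are all dense, so the consistency cannot be uniform.

We have assumed that there are no hidden common causes. The exponent in Theorem 3.2 is not optimized, and we make no claim about the accuracy of $\hat\Gamma_n$ at moderate sample sizes.

## References

1. Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.* 49.
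2. Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. *Electron. J. Stat.* 2.
3. Dhir, A., Power, S. and van der Wilk, M. (2024). Bivariate causal discovery using Bayesian model selection. *ICML*.
4. Dhir, A., Sedgwick, R., Kori, A., Glocker, B. and van der Wilk, M. (2025). Continuous Bayesian model selection for multivariate causal discovery. *ICML*.
5. Geiger, D. and Heckerman, D. (2002). Parameter priors for directed acyclic graphical models and the characterization of several probability distributions. *Ann. Statist.* 30.
6. Guo, S., Tóth, V., Schölkopf, B. and Huszár, F. (2023). Causal de Finetti: On the identification of invariant causal structure in exchangeable data. *NeurIPS*.
7. Immer, A. et al. (2023). On the identifiability and estimation of causal location-scale noise models. *ICML*.
8. Janzing, D., Hoyer, P. O. and Schölkopf, B. (2010). Telling cause from effect based on high-dimensional observations. *ICML*.
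9. Janzing, D. et al. (2012). Information-geometric approach to inferring causal directions. *Artif. Intell.* 182–183.
10. Janzing, D. and Schölkopf, B. (2010). Causal inference using the algorithmic Markov condition. *IEEE Trans. Inform. Theory* 56.
11. Janzing, D. and Steudel, B. (2010). Justifying additive noise model-based causal discovery via algorithmic information theory. *Open Syst. Inf. Dyn.* 17.
12. Jiang, S. and Tokdar, S. T. (2021). Variable selection consistency of Gaussian process regression. *Ann. Statist.* 49.
13. Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28.
14. Liu, F. and Chan, L. (2016). Causal inference on discrete data via estimating distance correlations. *Neural Comput.* 28.
15. Lungu, V., Dhir, A., van der Wilk, M. and Kontoyiannis, I. (2026). The relative value of interventional and observational samples in Bayesian causal linear Gaussian models. arXiv:2603.26460.
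16. Mooij, J. M., Stegle, O., Janzing, D., Zhang, K. and Schölkopf, B. (2010). Probabilistic latent variable models for distinguishing between cause and effect. *NeurIPS*.
17. Peters, J., Janzing, D. and Schölkopf, B. (2017). *Elements of Causal Inference*. MIT Press.
18. Peters, J., Mooij, J. M., Janzing, D. and Schölkopf, B. (2014). Causal discovery with continuous additive noise models. *J. Mach. Learn. Res.* 15.
19. Shimizu, S., Hoyer, P. O., Hyvärinen, A. and Kerminen, A. (2006). A linear non-Gaussian acyclic model for causal discovery. *J. Mach. Learn. Res.* 7.
20. Tokdar, S. T., Zhu, Y. M. and Ghosh, J. K. (2010). Bayesian density regression with logistic Gaussian process and subspace projection. *Bayesian Anal.* 5.
21. van der Vaart, A. W. and van Zanten, J. H. (2011). Information rates of nonparametric Gaussian process methods. *J. Mach. Learn. Res.* 12.
22. Verma, T. and Pearl, J. (1990). Equivalence and synthesis of causal models. *UAI*.
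23. Zhang, K. and Hyvärinen, A. (2009). On the identifiability of the post-nonlinear causal model. *UAI*.

## 7. Supplement

### 7.1. Proof of Lemma 5.3

Write $W=W_j$, $k=k_j$, $y=x_j$ and $z=x_{\mathrm{pa}(j)}$. The density $f$ of the parents is independent of $W$. We condition on it until the last step, and let constants depend on it. The upper bounds in (7) follow from Assumption 3, (6) and Markov's inequality.

**Derivatives.** Put $q(y,z)=k(y\mid z)f(z)$, and write $\phi_l^{jt}=\psi_l(y)\chi(z)$. Let

$$
h_l=\mathcal C\phi_l^{jt}=\mathbb E[b_lW],\qquad \bar h_l(z)=\int h_l(y,z)\,k(y\mid z)\,dy.
$$

The derivative of $a_l=\iint\psi_l\,q$ with respect to $W$ in the direction $h_{l'}$ is

$$
J_{ll'}=\iint\psi_l\,q\,(h_{l'}-\bar h_{l'}).
$$

Let $R=e^{2\|W\|_\infty}$, which has all moments by Fernique's theorem. Then $\|k\|_\infty\le R$, $\|q\|_\infty\le CR$ and $\|\bar h_l\|_2\le R\|h_l\|_2$. Assumption 2 gives $\|h_l\|_2\le CK^{-2\alpha-1}$. By (4),

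$$
\sum_{l,l'}J_{ll'}^2\le C\sum_{l'}\|q\,(h_{l'}-\bar h_{l'})\|_2^2\le CR^4K^{-4\alpha-1}. \tag{8}
$$

**Integration by parts.** We use the second order Stein identity [1]. If $\zeta$ is standard normal in $\mathbb R^r$ and $F:\mathbb R^r\to\mathbb R^r$ is bounded with bounded continuous first derivatives, then

$$
\mathbb E(\zeta\cdot F-\operatorname{div}F)^2=\mathbb E|F|^2+\mathbb E\operatorname{tr}\{(\nabla F)^2\}.
$$

Let $\zeta_1,\dots,\zeta_r$ be an orthonormal basis of the span of the Gaussian variables $b_l$, and write $b=M\zeta$. Then $W=W^\perp+\sum_i\zeta_ie_i$, where $e_i=\mathbb E[\zeta_iW]$ and $W^\perp$ is independent of $\zeta$. Also $h_l=\sum_iM_{li}e_i$.

Condition on $W^\perp$ and take $F=M^\top a$. The identity applies, because $|a_l|\le\|\omega\|_\infty$ and the derivative of $a_l$ in a direction $e$ is at most $2\|\omega\|_\infty\|e\|_\infty$ in absolute value. We have

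$$
\zeta\cdot F=a\cdot b,\quad \operatorname{div}F=\operatorname{tr}J,\quad |F|^2=a^\top\Sigma a,\quad \operatorname{tr}\{(\nabla F)^2\}=\operatorname{tr}(J^2).
$$

Averaging over $W^\perp$ and using (6), (8) and Assumption 3 gives

$$
\mathbb E(a\cdot b-\operatorname{tr}J)^2\le CK^{-2\alpha-1-2\beta}+CK^{-4\alpha-1}=o(K^{-4\alpha}). \tag{9}
$$

The last equality uses $\beta>\alpha-1/2$.

**The trace.** Define the nonrandom function $H_K=K^{2\alpha}\sum_l\psi_lh_l$, which does not depend on $f$. Then

$$
\operatorname{tr}J=K^{-2\alpha}\langle q,H_K\rangle-\sum_l\int\bar h_l(z)\,\langle q(\cdot,z),\psi_l\rangle\,dz.
$$

By the Cauchy–Schwarz inequality and (4), the last sum has absolute value at most

$$
C\|q\|_2\Big(\sum_l\|\bar h_l\|_2^2\Big)^{1/2}\le CR^2K^{-2\alpha-1/2}.
$$

Together with (9), this shows that

$$
K^{2\alpha}\,a\cdot b-\langle q,H_K\rangle\to0 \tag{10}
$$

in probability given $f$. By dominated convergence, (10) and the upper bounds in (7) also hold without conditioning.

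**Nondegeneracy.** We have $\|H_K\|_2\le C$ and $\langle H_K,\chi\rangle=K^{2\alpha}\operatorname{tr}\Sigma\ge c$. Thus every subsequence of $(H_K)$ has a further subsequence that converges weakly in $L_2$ to some $H\ne0$.

Along it, $\langle q,H_K\rangle\to\langle q,H\rangle$. Since $q$ is a marginal of $p$, Lemma 5.4 shows that this limit is almost surely nonzero. By (10), $\Pr(K^{2\alpha}|a\cdot b|<1/\log K)$ tends to zero along the further subsequence. It therefore tends to zero along the full sequence, which proves (7).

The stated consequences follow from $|a\cdot b|\le|a|\,|b|$ and $\beta-\alpha>-1/2$. ∎

### 7.2. Proof of Proposition 2

In each case of Section 2.2 we select an edge $t\to j$, put $\alpha=\alpha_{jt}$, and take $K=\lfloor\varepsilon^{-1/(\alpha+3)}\rfloor$. By (5), moving $p$ by less than $\varepsilon$ changes the coefficient vectors by at most $CK^{-\alpha-5/2}$.

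**Reversal.** Take $t,j,A$ from Lemma 5.1. For any $p\in\mathcal P$ put

$$
a(p)=a^j(p),\qquad b(p)=b^{jt}(\log p_A).
$$

Since $j\in S$, the vector $a(p)$ is a function of $p_S$. Since $t\notin S$, we have $b(p)=b^{jt}(\log(p_A/p_S))$. The ratio $p_A/p_S$ is obtained by integrating $p/p_S$ over the coordinates outside $A$, so $b(p)$ is a function of $p/p_S$.

Under $\Pi'$, the factors $p_S$ and $p/p_S$ are the products of the mechanisms inside and outside $S$. Thus $a(p)$ and $b(p)$ are independent under $\Pi'$. Under $\Pi$, we have $b(p)=b^{jt}(W_j)$.

Put $\delta=\min(\beta-\alpha+1/2,\,1/2)>0$ and $s=K^{(\delta-1)/2}$. For $v\in\mathbb R^K$, let

$$
Q_s(v)=\Pi'\{p':\cos(a(p'),v)\ge s\}.
$$

Fubini's theorem and Lemma 5.2 give $\int Q_s(b(p))\,d\Pi(p)\le3\eta^2$, where $\eta=\exp(-cK^\delta/2)$. Define

$$
E_\varepsilon=\big\{p:\ \cos(a(p),b(p))\ge3s,\ \ |a(p)|\wedge|b(p)|\ge K^{-\alpha-1},\ \ Q_s(b(p))\le\eta\big\}.
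$$

Lemmas 5.2 and 5.3 and Markov's inequality show that $\Pi(E_\varepsilon)\to1$.

Suppose $\mathrm{dist}(p',p)<\varepsilon$ for some $p\in E_\varepsilon$. In passing from $p$ to $p'$, the unit vectors along $a$ and $b$ each move by at most $CK^{-3/2}\le s/2$. Consequently,

$$
\cos(a(p'),b(p'))\ge2s,\qquad Q_{2s}(b(p'))\le Q_s(b(p))\le\eta.
$$

By independence, the conditional $\Pi'$-probability of the first inequality given $b(p')$ is $Q_{2s}(b(p'))$. Hence the $\varepsilon$-neighborhood of $E_\varepsilon$ has $\Pi'$-probability at most $\eta$. This gives (3).

**Omission.** Choose an edge $t\to j$ of $G$ that is absent from $G'$. Let $A$ be the initial segment of the common order that ends at $j$, and put $b(p)=b^{jt}(\log p_A)$.

Under either prior, only the mechanism of $j$ involves $x_j$ in $p_A$. Thus $b(p)=b^{jt}(W_j)$ under $\Pi$, while $b(p)=0$ under $\Pi'$. Take $E_\varepsilon=\{p:|b(p)|\ge K^{-\alpha-1}\}$. Lemma 5.2 gives $\Pi(E_\varepsilon)\to1$. For small $\varepsilon$, the $\varepsilon$-neighborhood of this set has $\Pi'$-probability zero.

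**Addition.** Choose an edge $t\to j$ of $G'$ that is absent from $G$, with $\alpha$ now taken from $\Pi'$. Define $A$ and $b(p)$ as for an omission, and take $E_\varepsilon=\{p:b(p)=0\}$. Then $\Pi(E_\varepsilon)=1$.

On the $\varepsilon$-neighborhood of $E_\varepsilon$ we have $|b(p)|\le CK^{-\alpha-5/2}$. By the small ball bound of Lemma 5.2, this has $\Pi'$-probability at most $e^{-cK}$. ∎

### 7.3. Proofs of Lemma 4.1 and Proposition 3

*Proof of Lemma 4.1.* There are at most $n^{1/8}$ cells. By Hoeffding's inequality, all cell frequencies are within $n^{-1/4}$ of their expectations, except with probability at most $2n^{1/8}e^{-2\sqrt n}$. On this event $\|\hat p_n-\bar p\|_\infty\le n^{-1/8}$, where $\bar p$ is the cellwise average of $p$. Since $\bar p\ge\min p$, this proves the second claim.

If also $\min\hat p_n\ge n^{-1/16}$, then $\mathrm{dist}(\hat p_n,\bar p)\le2n^{-1/16}$ for large $n$. The Hölder bound gives $\mathrm{dist}(\bar p,p)\le CN^{-\gamma/2}$. Both terms are $o(\varepsilon_n)$. ∎

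*Proof of Proposition 3.* By (3), $\Pi$ and $\Pi'$ are mutually singular. The infinite sample determines $p$ almost surely, so its laws under $\mathbb P$ and $\mathbb P'$ are mutually singular too. The likelihood ratio $m_n'/m_n$ converges $\mathbb P$-almost surely to the density of the absolutely continuous part of the second law with respect to the first. That density is zero, which proves claim 1.

For claim 2, decrease $\gamma$ and $\kappa$ if necessary, so that $[\log p]_\gamma$ is also finite $\Pi$-almost surely. Let

$$
T_n=\big\{\min\hat p_n\ge n^{-1/16},\ \mathrm{dist}(\hat p_n,E_{3\varepsilon_n})\le\varepsilon_n\big\}.
$$

Lemma 4.1 and (3) give $\mathbb P(T_n)\to1$. They also give, for some $c'>0$ and all large $n$,

$$
\mathbb P'(T_n)\le\exp\{-(3\varepsilon_n)^{-c}\}+\Pi'\big([\log p]_\gamma>N^{\gamma/2}\big)+e^{-\sqrt n}\le\exp(-2n^{c'}).
$$

Since $\mathbb E[(m_n'/m_n)1_{T_n}]=\mathbb P'(T_n)$, Markov's inequality yields

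$$
\mathbb P\big(m_n'/m_n>\exp(-n^{c'})\big)\le\mathbb P(T_n^c)+\exp(-n^{c'})\to0.\qquad∎
$$

### 7.4. Proof of Proposition 1

We use two standard facts about Matérn type processes [21]. An isotropic field of order $\nu$ has $C^r$ paths for every $r<\nu$. On $[0,1]$, its Cameron–Martin space is $H^{\nu+1/2}[0,1]$.

**Assumption 1.** In both cases $\sigma$ has a finite moment of positive order, so Kolmogorov's criterion gives Hölder paths. If a finite signed measure $\mu$ on the cube annihilates the support of the field, then $\int\sigma|\hat\mu|^2=0$, and so $\mu=0$. Full support follows from the Hahn–Banach theorem.

**Assumption 2.** Let $\psi_\theta=\sum_l\theta_l\psi_l$, and extend all test functions by zero outside the cube. We have

$$
|\hat\psi_l(\xi)|=\tfrac12\,|\hat\omega(\xi-2\pi l)-\hat\omega(\xi+2\pi l)|.
$$

Since $\hat\omega$ decays rapidly, $|\hat\psi_\theta(\xi)|\le C_rK^{-r}|\theta|$ on $|\xi|\le K$, for every $r$. Split the integral below at $|\xi_i|=K$, and use (4) and Plancherel's identity. For every $\tau>0$ and $\varphi\in L_2$ this gives

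$$
\int(1+|\xi_i|)^{-\tau}\,|\hat\psi_\theta(\xi_i)|^2\,|\hat\varphi(\xi_{-i})|^2\,d\xi\le CK^{-\tau}|\theta|^2\|\varphi\|_2^2. \tag{11}
$$

Set $\alpha=\nu_i$ in the separable case and $\alpha=\nu+d_j/2$ in the isotropic case. Then $\sigma(\xi)\le C(1+|\xi_i|)^{-2\alpha-1}$, with a matching lower bound when $|\xi_{-i}|\le1$. Up to a constant, $\mathcal C$ is the Fourier multiplier $\sigma$ followed by restriction to the cube. So (11) with $\tau=4\alpha+2$ gives the upper bound in Assumption 2.

For the lower bound, write $\phi_l^{it}=\psi_l\chi$. Restrict the integral $\int\sigma|\hat\psi_l|^2|\hat\chi|^2$ to the region where $|\xi_i-2\pi l|\le1$ and $|\xi_{-i}|\le1$. There $|\hat\psi_l|\ge c$ for large $l$, and the nonzero entire function $\hat\chi$ has positive $L_2$ norm. The integral is thus at least $cK^{-2\alpha-1}$.

**Assumption 3, separable case.** The process $W_j(\cdot,z)$ is of Matérn type of order $\nu_j$, with a law that does not depend on $z$. For $0<\beta<\nu_j$, the chain rule and Fernique's theorem give $\sup_z\mathbb E\|k_j(\cdot\mid z)\|_{C^\beta}^2<\infty$. Minkowski's inequality then gives $\mathbb E\|g\|_{C^\beta}^2<\infty$. Jackson's inequality, applied to the periodic function $\omega g$, yields

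$$
\sum_l\langle g,\psi_l\rangle^2\le CK^{-2\beta}\|g\|_{C^\beta}^2.
$$

It remains to take $\beta$ close to $\nu_j=\alpha$.

**Assumption 3, isotropic case.** Here we must show that averaging over the parents gains smoothness. The weight $w(\xi)=(1+|\xi|)^{-2\alpha-1}$ is integrable on $\mathbb R^{d_j+1}$ and satisfies $w*w\le Cw$. The centered version of $e^{W_j}$ is stationary, with spectral density proportional to $\sum_{r\ge1}\sigma^{*r}/r!$. This density is therefore at most $Cw$. Since $\int\psi_l=0$, (11) gives, for nonrandom $\varphi$,

$$
\mathbb E\Big|\iint e^{W_j(y,z)}\psi_l(y)\varphi(z)\,dy\,dz\Big|^2\le CK^{-2\alpha-1}\|\varphi\|_2^2. \tag{12}
$$

Choose $d_j/2<r<r'<\nu$. The norm $\|1/Z_j\|_{C^{r'}}$ has all moments. Extend $1/Z_j$ by a bounded linear operator to a $C^{r'}$ function of period 2, with Fourier series $\sum_\eta c_\eta e^{\mathrm i\pi\eta\cdot z}$. The series converges absolutely, and

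$$
B^2=\sum_{\eta\in\mathbb Z^{d_j}}(1+|\eta|)^{2r}|c_\eta|^2
$$

has all moments. Let $Y_{l\eta}$ be the double integral in (12) with $\varphi(z)=f(z)e^{\mathrm i\pi\eta\cdot z}$. Then $\langle g,\psi_l\rangle=\sum_\eta c_\eta Y_{l\eta}$, so

$$
\sum_l\langle g,\psi_l\rangle^2\le B^2\sum_{l,\eta}(1+|\eta|)^{-2r}|Y_{l\eta}|^2.
$$

By (12) and $2r>d_j$, the double sum has expectation at most $CK^{-2\alpha}$. The left side never exceeds $CK$. Splitting according to whether $B\le K^{1/4}$ gives

$$
\mathbb E\sum_l\langle g,\psi_l\rangle^2\le CK^{1/2-2\alpha}+CK\Pr(B>K^{1/4})=O(K^{1/2-2\alpha}).
$$

Thus Assumption 3 holds with $\beta=\alpha-1/4$. ∎

### 7.5. Proof of Theorem 3.3

By symmetry it suffices to consider $\Pi$. The field $U_2+V$ has Hölder paths, and it has full support because $V$ does. The covariance operator of $U_2(x_2)$ annihilates both $\phi_l^{12}$ and $\phi_l^{21}$, since they integrate to zero in $x_1$. Hence Assumptions 1 and 2 hold, with $\alpha=\nu$.

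The argument for the separable case gives the bound in Assumption 3 for every $\beta<\min(\nu_0,\nu)$. When $\nu<\nu_0+1/2$, such a $\beta$ can be chosen above $\nu-1/2$.

Now suppose $\nu>\nu_0+1/2$, and choose $r$ strictly between these two numbers. Under $\Pi$,

$$
p\propto\exp\{(U_1-\log Z)+U_2+V\},\qquad Z(x_1)=\int e^{U_2(x_2)+V(x_1,x_2)}\,dx_2.
$$

Minkowski's inequality and Fernique's theorem give $\mathbb E\|Z\|_{C^r}<\infty$. Since $Z$ is positive, almost surely

$$
\log Z\in C^r[0,1]\subset H^{\nu_0+1/2}[0,1].
$$

Condition on $(U_2,V)$. By the Cameron–Martin theorem, the laws of $U_1-\log Z$ and $U_1$ are mutually absolutely continuous. Thus $\Pi$ is equivalent to the law of the density proportional to $\exp(U_1+U_2+V)$. The same holds for $\Pi'$.

It follows that $m_n'/m_n=\mathbb E[(d\Pi'/d\Pi)(p)\mid D_n]$, which converges almost surely to a finite positive limit. Moreover, $\mathbb P$ and $\mathbb P'$ are equivalent. An estimator that selects $1\to2$ with probability tending to one under $\mathbb P$ therefore does so under $\mathbb P'$ as well. ∎
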